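\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Co-Frobenius Coalgebras over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Iovanov, a coalgebra over a field which is isomorphic to its rational dual on one side has the same property on the other side. We prove this for locally projective coalgebras over every commutative ring whose total ring of fractions is Noetherian, in particular over all Noetherian rings and all integral domains. The other characterizations of co-Frobenius coalgebras extend as well, and there is a quasi-co-Frobenius version. The theorem cannot be extended to all commutative rings: it holds over a von Neumann regular ring if and only if that ring is self-injective. A version with coefficients is valid over every commutative ring.
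\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a commutative ring and $A$ a $k$-algebra which is finitely generated and projective as a module. Then $A$ is called Frobenius if $A\cong A^*$ as right $A$-modules. The transpose of such an isomorphism is an isomorphism of left modules, so the notion is left-right symmetric whatever the ring $k$ is. For coalgebras of infinite rank this argument is not available.

Let $C$ be a coalgebra, at first over a field. Following Lin \cite{L}, $C$ is \emph{right co-Frobenius} if it embeds in $C^*$ as a right $C^*$-module, and \emph{co-Frobenius} if it does so on both sides. The one-sided notion is not symmetric \cite{L}. Iovanov \cite[Theorem 2.8]{I1} found a one-sided condition which is: a single isomorphism $C\cong Rat(C^*_{C^*})$ forces $C$ to be co-Frobenius and to be isomorphic to $Rat({}_{C^*}C^*)$. He later characterized quasi-co-Frobenius coalgebras by isomorphisms between powers of $C$ and of its rational dual \cite{I2}, and co-Frobenius coalgebras by the dimensions of their spaces of integrals \cite{I3}. Shibata and Shimizu \cite{SS} characterized quasi-co-Frobenius coalgebras by means of Nakayama functors. All these results are over a field. The proofs in \cite{I1,I2,I3} rest on the decomposition of $C$ into injective envelopes of simple comodules.

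Over rings, semiperfect coalgebras and corings were studied in \cite{W1,MTW,CI}, mostly for quasi-Frobenius or Artinian base rings. The closest work to ours is that of Iovanov and Vercruysse \cite{IV}. They generalize parts of \cite{I1} to corings, through a notion of locally Frobenius coring which agrees with that of a co-Frobenius coring when the base ring is pseudo-Frobenius. This leaves the question of the base rings over which the theorem of \cite{I1} is true. To our knowledge it has not been answered even for $\ZZ$, where a coalgebra is never an injective comodule over itself unless it is zero.

Our main result (Theorems \ref{sym} and \ref{main}) is that the theorem holds whenever the total ring of fractions of $k$ is Noetherian. This covers all Noetherian rings and all integral domains. The only assumption on $C$ is local projectivity, which is what makes comodules a full subcategory of $C^*$-modules \cite{W2}. The only change in the statement is that the embeddings of $C$ in $C^*$ must have torsion-free cokernels, which is automatic if $k$ is a field or an Artinian ring. Theorem \ref{qcf} is the corresponding result in the quasi-co-Frobenius case. The proofs use neither socles nor injective envelopes. We show that the two rational duals coincide and then write down the inverse of the map on the other side. The result does not come from the field case by reduction to residue fields: Example \ref{fibre} is a free coalgebra over a polynomial ring in two variables which is isomorphic to its rational dual, although its fibre at the origin is not co-Frobenius on either side.

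One would like to have no hypothesis on $k$ at all, but this is impossible. We prove that the symmetry holds over a von Neumann regular ring exactly when the ring is self-injective (Theorem \ref{regular}). Two parts of the theorem survive. Over every commutative ring, the isomorphism is left-right symmetric if it is required with arbitrary coefficients (Theorem \ref{coeff}). Over every reduced ring, an isomorphism on one side still gives embeddings on both sides (Proposition \ref{reduced}). We do not know whether the last statement is true for all commutative rings.

\section{Preliminary results}

Throughout, $k$ is a commutative ring and $Q$ is its total ring of fractions. An element of $k$ is \emph{regular} if it is not a zero divisor, and a module is \emph{torsion-free} if regular elements act injectively on it. An ideal is \emph{faithful} if its annihilator is zero. A subset of a module is \emph{bounded} if it lies in a finitely generated $k$-submodule.

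All coalgebras $C$ are assumed \emph{locally projective} over $k$. This means that every finite set $Y\subseteq C$ has a \emph{local dual basis}, that is, finitely many $e_i\in C$ and $e_i^*\in C^*=\Hom_k(C,k)$ with $y=\sum_i e_i^*(y)e_i$ for all $y\in Y$. Projective modules have this property. It implies that $C^*$ separates the points of $C$, so $C$, like $C^*$, is torsion-free. We write $\Delta(x)=x_1\otimes x_2$. The convolution algebra $C^*$, with unit $\varepsilon$, acts on $C$ by $a\cdot x=x_1a(x_2)$ and $x\cdot a=a(x_1)x_2$, and
\begin{equation}\label{conv}
(aa')(x)=a(a'\cdot x)=a'(x\cdot a).
\end{equation}

Put $Y^\perp=\{a\in C^*\mid a(Y)=0\}$. An element $m$ of a left $C^*$-module is \emph{rational} if $Y^\perp m=0$ for some finite $Y\subseteq C$. For a local dual basis of $Y$ we have $a-\sum_i a(e_i)e_i^*\in Y^\perp$, and so
\begin{equation}\label{rat}
am=\sum_i a(e_i)\,e_i^*m\qquad\mbox{for all }a\in C^*.
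\end{equation}
Thus this is the usual notion, and $C^*m$ is a finitely generated $k$-module. The rational left modules form the category $\Mm^C$ of right comodules, and the same holds with the sides exchanged; see \cite{BW,W2}. We denote the two rational duals by
$$\Ll=Rat({}_{C^*}C^*),\qquad \Rr=Rat(C^*_{C^*}).$$
Every statement below has a mirror image, obtained by passing to the co-opposite coalgebra, and we use these freely.

\begin{lemma}\label{bounded}
\begin{enumerate}
\item[(i)] Let $(e_i,e_i^*)$ be a local dual basis of a finite set $Y$. If $Y^\perp$ vanishes on $x\in C$, then $x=\sum_ie_i^*(x)e_i$. In particular $C_Y=\{x\in C\mid Y^\perp\cdot x=0\}$ is bounded.
\item[(ii)] An element $a\in C^*$ lies in $\Rr$ if and only if $C\cdot a$ is bounded in $C$.
\item[(iii)] $\Rr$ is a two-sided ideal and $C^*/\Rr$ is torsion-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For each $a\in C^*$, the functional $a-\sum_ia(e_i)e_i^*$ vanishes on $x$. Hence $a$ vanishes on $x-\sum_ie_i^*(x)e_i$, and this element is zero. The last assertion follows from $a(x)=\varepsilon(a\cdot x)$.\\
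(ii) By (\ref{conv}), $aY^\perp=0$ if and only if $Y^\perp$ vanishes on $C\cdot a$. This holds when $Y$ spans a submodule containing $C\cdot a$. Conversely, it implies by (i) that $C\cdot a$ is bounded.\\
(iii) If $C\cdot a$ is bounded, so are $(C\cdot a')\cdot a$ and $(C\cdot a)\cdot a'$. If $s$ is regular and $saY^\perp=0$, then $aY^\perp=0$.
\end{proof}

Over a field, a subspace of $C^*$ which separates points provides local units for all rational modules. The next lemma is what remains of this over a ring. The determinant argument in its proof is McCoy's \cite{Mc}.

\begin{lemma}\label{units}
Let $V$ be a $k$-submodule of $C^*$ which separates the points of $C$, and let $m$ be a rational element of a left $C^*$-module. Then the ideal $I=\{s\in k\mid sm\in Vm\}$ is faithful. If $Q$ is Noetherian, then $I$ contains a regular element.
\end{lemma}
\begin{proof}
Let $P=C^*m/Vm$, and let $f:C^*m\rightarrow k$ be a linear map vanishing on $Vm$. By (\ref{rat}), $f(am)=a(x)$ for all $a\in C^*$, where $x=\sum_if(e_i^*m)e_i$. Then $V$ vanishes on $x$, so $x=0$ and $f=0$. Thus $\Hom_k(P,k)=0$.

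Write $P=k^n/Z$ and suppose that $zI=0$ with $z\neq0$. Consider the minors of matrices with rows in $Z$. Those of size $n$ annihilate $P$, so they lie in $I$ and are killed by $z$. Let $r<n$ be maximal such that $z\delta\neq0$ for some minor $\delta$ of size $r$, the minor of size $0$ being $1$. Border $\delta$ by one more column and by a variable row $v\in k^n$, and multiply the determinant by $z$. This gives a linear form in $v$ which vanishes on $Z$ and has $\pm z\delta$ as a coefficient, contradicting $\Hom_k(P,k)=0$. So $I$ is faithful.

It follows that $IQ$ is faithful in $Q$. If $Q$ is Noetherian, $IQ$ lies in no associated prime of $Q$, so it contains a regular element. Hence so does $I$.
\end{proof}

A bilinear form $b:C\times C\rightarrow k$ is \emph{balanced} if $b(x\cdot a,y)=b(x,a\cdot y)$ for all $x,y\in C$ and $a\in C^*$. Equivalently,
\begin{equation}\label{bal}
x_1b(x_2,y)=b(x,y_1)y_2.
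\end{equation}
Put $\varphi_b(x)=b(x,-)$ and $\psi_b(y)=b(-,y)$; we omit the index when $b$ is fixed. By (\ref{conv}), the maps $\varphi_b$ are exactly the morphisms $C\rightarrow C^*$ of right $C^*$-modules, and the maps $\psi_b$ are exactly the morphisms of left $C^*$-modules. Since $C$ is rational on both sides, $\varphi(C)\subseteq\Rr$ and $\psi(C)\subseteq\Ll$. Note that $\varphi$ is injective if and only if $\psi(C)$ separates the points of $C$, and conversely with $\varphi$ and $\psi$ exchanged. We call $b$ \emph{non-degenerate} if both maps are injective.

We also need the following known fact (compare \cite{O}).

\begin{lemma}\label{orzech}
Let $U$ be a Noetherian module which embeds in a module $U'$. Then every surjection $p:U\rightarrow U'$ is injective.
\end{lemma}
\begin{proof}
Regard $U$ as a submodule of $U'$. Put $N_0=0$ and $N_{n+1}=p^{-1}(N_n)$. This is an ascending chain in $U$, and $p(N_{n+1})=N_n$. If $N_{n+1}=N_n$ with $n\geq1$, applying $p$ gives $N_n=N_{n-1}$. As the chain stabilizes, $N_1=0$.
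\end{proof}

\section{The Main result}

\emph{In this section $Q$ is assumed to be Noetherian.} Over a field, the first proposition corresponds to the theorem of \cite{I3} that a one-sided quasi-co-Frobenius coalgebra is semiperfect on both sides.

\begin{proposition}\label{equal}
Suppose that $C$ embeds in a direct product of copies of $C^*$ as a right $C^*$-module. Then $\Ll=\Rr$. This ideal separates the points of $C$, and its left and right annihilators in $C^*$ are zero.
\end{proposition}
\begin{proof}
By hypothesis the maps $\varphi_b$ have zero common kernel. So the submodules $\psi_b(C)\subseteq\Ll$ together separate the points of $C$.

If $\Rr a=0$, then $\varphi_b(x\cdot a)=\varphi_b(x)a=0$ for all $b$ and $x$. Hence $C\cdot a=0$ and $a=0$. Suppose next that $a\Ll=0$, and let $x\in C$. By Lemma \ref{units}, $sx=l\cdot x$ with $s$ regular and $l\in\Ll$. Then $sa(x)=(al)(x)=0$, so again $a=0$.

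Let $l\in\Ll$. Then $\Rr l$ is a submodule of the finitely generated $k$-module $C^*l$. As $Q$ is Noetherian, there are $r_1,\dots,r_n\in\Rr l$ such that every element of $\Rr l$ has a regular multiple in $\sum_ikr_i$. The $r_i$ lie in the ideal $\Rr$, so there is a finite set $Y$ with $r_iY^\perp=0$ for all $i$. Since $C^*$ is torsion-free, $\Rr lY^\perp=0$. By the previous paragraph $lY^\perp=0$, that is, $l\in\Rr$.

Let $r\in\Rr$. The same argument, applied to $r\Ll\subseteq rC^*\cap\Ll$, gives a finite set $Y$ with $Y^\perp r\Ll=0$. Hence $Y^\perp r=0$ and $r\in\Ll$.
\end{proof}

When $\Ll=\Rr$ we denote this ideal by $\Gamma$. Let $\lambda:\Gamma\rightarrow k$ be $k$-linear. By (\ref{rat}) and its mirror image, there are unique maps $\lambda_r,\lambda_l:\Gamma\rightarrow C$ such that
$$a(\lambda_r(\gamma))=\lambda(\gamma a),\qquad a(\lambda_l(\gamma))=\lambda(a\gamma)\qquad(a\in C^*,\ \gamma\in\Gamma).$$
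By (\ref{conv}), $\lambda_r$ is a morphism of right $C^*$-modules, and every such morphism $h:\Gamma\rightarrow C$ equals $\lambda_r$ for $\lambda=\varepsilon h$. Likewise the $\lambda_l$ are exactly the morphisms of left modules. For a balanced form $b$, the composites $\lambda\varphi$ and $\lambda\psi$ are elements of $C^*$. The point of the next lemma is that each of them controls one composite on the right and one on the left.

\begin{lemma}\label{four}
Suppose that $\Ll=\Rr=\Gamma$. For all $b$ and $\lambda$ as above, $x\in C$ and $\gamma\in\Gamma$,
\begin{align}
\lambda_r\varphi(x)&=(\lambda\varphi)\cdot x, & \varphi\lambda_r(\gamma)&=(\lambda\psi)\gamma,\label{right}\\
\psi\lambda_l(\gamma)&=\gamma(\lambda\varphi), & \lambda_l\psi(x)&=x\cdot(\lambda\psi).\label{left}
\end{align}
\end{lemma}
\begin{proof}
For $a\in C^*$ and $y\in C$, we get from (\ref{conv}) that
\begin{gather*}
a(\lambda_r\varphi(x))=\lambda(\varphi(x)a)=\lambda\varphi(x\cdot a)=a((\lambda\varphi)\cdot x),\\
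\varphi(\lambda_r\gamma)(y)=\psi(y)(\lambda_r\gamma)=\lambda(\gamma\psi(y))=\lambda\psi(\gamma\cdot y)=((\lambda\psi)\gamma)(y).
\end{gather*}
This proves (\ref{right}), and (\ref{left}) is its mirror image.
\end{proof}

\begin{theorem}\label{sym}
Let $b$ be a balanced form such that $\varphi:C\rightarrow Rat(C^*_{C^*})$ is bijective. Then the two rational duals coincide, and $\psi:C\rightarrow Rat({}_{C^*}C^*)$ is bijective.
\end{theorem}
\begin{proof}
By Proposition \ref{equal}, $\Ll=\Rr=\Gamma$. Let $\lambda=\varepsilon\varphi^{-1}$, so that $\lambda_r=\varphi^{-1}$ and $\lambda\varphi=\varepsilon$. By (\ref{left}), $\psi\lambda_l$ is the identity of $\Gamma$. Since $\varphi\lambda_r$ is also the identity of $\Gamma$, (\ref{right}) gives $(\lambda\psi-\varepsilon)\Gamma=0$. The left annihilator of $\Gamma$ is zero, so $\lambda\psi=\varepsilon$. By (\ref{left}) again, $\lambda_l\psi$ is the identity of $C$.
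\end{proof}

Over a field, embeddings on both sides are automatically isomorphisms onto the rational dual \cite[Corollary 1.2]{CDN}. Over a ring this is true up to torsion.

\begin{proposition}\label{torsion}
Let $b$ and $b'$ be balanced forms such that $\varphi=\varphi_b$ and $\psi'=\psi_{b'}$ are injective. Then $b$ is non-degenerate, and every element of $\Rr$ has a regular multiple in $\varphi(C)$.
\end{proposition}
\begin{proof}
Again $\Ll=\Rr=\Gamma$. For a finite set $Y\subseteq C$ put $\Gamma_Y=\{\gamma\in\Gamma\mid Y^\perp\gamma=0\}$. Both $\psi=\psi_b$ and $\psi'$ map $C_Y$ into $\Gamma_Y$. Let $\gamma\in\Gamma_Y$. Since $\gamma\in\Rr$ and $\psi(C)$ separates points, the mirror image of Lemma \ref{units} gives a regular $s$ and $u\in C$ with
$$s\gamma=\gamma\psi(u)=\psi(\gamma\cdot u).$$
Here $\gamma\cdot u\in C_Y$. So $\psi$ induces a surjection $Q\otimes C_Y\rightarrow Q\otimes\Gamma_Y$, while $\psi'$ induces an injection. The $Q$-module $Q\otimes C_Y$ is Noetherian by Lemma \ref{bounded}. By Lemma \ref{orzech}, $\psi$ is injective on $C_Y$. As $C$ is the union of the $C_Y$, $\psi$ is injective.

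Consequently $\varphi(C)$ separates points. For $\gamma\in\Gamma=\Ll$, Lemma \ref{units} gives a regular $s$ and $u\in C$ with $s\gamma=\varphi(u)\gamma=\varphi(u\cdot\gamma)$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a commutative ring whose total ring of fractions is Noetherian, and let $C$ be a locally projective $k$-coalgebra. The following are equivalent:
\begin{enumerate}
\item[(i)] $C$ embeds in $C^*$ with torsion-free cokernel both as a left and as a right $C^*$-module.
\item[(ii)] $C\cong Rat({}_{C^*}C^*)$ as left $C^*$-modules.
\item[(iii)] The functors $\Hom_k(-,k)$ and $\Hom_{C^*}(-,C^*)$ from $\Mm^C$ to $k$-modules are naturally isomorphic.
\item[(iv)] The mirror image of (ii), or that of (iii), holds.
\item[(v)] There is a non-degenerate balanced form $b$ on $C$ such that $C^*/\varphi_b(C)$ is torsion-free.
\end{enumerate}
\end{theorem}
\begin{proof}
On $\Mm^C$ we have natural isomorphisms $\Hom_k(-,k)\cong\Hom_{C^*}(-,C)$ and $\Hom_{C^*}(-,C^*)\cong\Hom_{C^*}(-,\Ll)$. As in \cite{I1}, the Yoneda lemma gives (ii)$\Leftrightarrow$(iii), and likewise for the mirror images.\\
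(ii)$\Leftrightarrow$(iv) is Theorem \ref{sym} together with its mirror image.\\
(iv)$\Rightarrow$(i), (v). An isomorphism $C\cong\Rr$ is of the form $\varphi_b$. By Theorem \ref{sym}, $\psi_b$ is injective with the same image, and $C^*/\Rr$ is torsion-free by Lemma \ref{bounded}.\\
(i) or (v)$\Rightarrow$(iv). In both cases Proposition \ref{torsion} applies to an embedding $\varphi$ with torsion-free cokernel, and it gives $\varphi(C)=\Rr$.
\end{proof}

\begin{remark}
If every regular element of $k$ is a unit, as happens for Artinian rings, then all modules are torsion-free. So for a field Theorem \ref{main} is the theorem of \cite{I1}. In general the condition on cokernels is needed even in finite rank. Let $p$ be a prime, let $A\subseteq\ZZ^3$ be the ring of triples with entries congruent modulo $p$, and let $C=A^*$. Then $C$ embeds in $A=C^*$ on both sides, because $A\otimes\mathbb{Q}$ is semisimple. But $C\not\cong A$, because $A/pA\cong\mathbb{F}_p[u,v]/(u,v)^2$ is not Frobenius.
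\end{remark}

We turn to the quasi-co-Frobenius case. For $C^*$-modules $M$ and $N$, write $M\prec N$ if each element of $M$ is fixed by an endomorphism of $M$ which factors through a finite direct sum of copies of $N$. Write $M\sim N$ if $M\prec N$ and $N\prec M$. Any isomorphism $M^{(I)}\cong N^{(J)}$, with $I$ and $J$ non-empty, implies $M\sim N$. So the next theorem contains the result of \cite{I2} that, over a field, such an isomorphism between powers of $C$ and $\Rr$ makes $C$ quasi-co-Frobenius on both sides.

\begin{theorem}\label{qcf}
We have $C\sim Rat(C^*_{C^*})$ as right $C^*$-modules if and only if $C\sim Rat({}_{C^*}C^*)$ as left $C^*$-modules. In this case the two rational duals coincide.
\end{theorem}
\begin{proof}
By symmetry we may assume that $C\sim\Rr$. Then the maps $\varphi_b$ have zero common kernel, so $\Ll=\Rr=\Gamma$ by Proposition \ref{equal}. Let $\Tt\subseteq C^*$ consist of the finite sums of elements $\lambda\varphi_b$, and $\Ss$ of the finite sums of elements $\lambda\psi_b$. By Lemma \ref{four}, $\Tt$ and $\Ss$ correspond to the endomorphisms of $C$, as a right and as a left module respectively, which factor through finite powers of $\Gamma$. Hence both are closed under multiplication. The same lemma turns the hypothesis into
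$$x\in\Tt\cdot x\quad\mbox{and}\quad\gamma\in\Ss\gamma\qquad\mbox{for all }x\in C,\ \gamma\in\Gamma,$$
and the desired conclusion into
$$\gamma\in\gamma\Tt\quad\mbox{and}\quad x\in x\cdot\Ss\qquad\mbox{for all }x\in C,\ \gamma\in\Gamma.$$
In the hypothesis, finitely many elements can be fixed at once. Indeed, if $t$ fixes $m_1,\dots,m_{n-1}$ and $t'$ fixes $m_n-tm_n$, then $t+t'-t't$ fixes $m_1,\dots,m_n$.

Let $\gamma\in\Gamma$, and choose a finite set $Y$ with $\gamma Y^\perp=0$. Take $t\in\Tt$ with $t\cdot y=y$ for all $y\in Y$. Applying $\varepsilon$ shows that $t-\varepsilon\in Y^\perp$, so $\gamma t=\gamma$.

Let $x\in C$, and choose a finite set $Y$ with $x\cdot Y^\perp=0$. By Lemma \ref{units}, for each $y\in Y$ there are a regular $s_y$ and $\gamma_y\in\Gamma$ with $s_yy=\gamma_y\cdot y$. Take $t\in\Ss$ with $t\gamma_y=\gamma_y$ for all $y\in Y$. Then
$$s_yt(y)=(t\gamma_y)(y)=\gamma_y(y)=s_y\varepsilon(y).$$
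Hence $t-\varepsilon\in Y^\perp$ and $x\cdot t=x$.
\end{proof}

The following example shows that the conditions of Theorem \ref{main} do not pass to residue fields.

\begin{example}\label{fibre}
Let $K$ be a field and $k=K[t_0,t_1]$. For $i\in\ZZ$ put $\alpha_i=t_0$ if $i$ is even and $\alpha_i=t_1$ if $i$ is odd. In the $Q$-coalgebra with a basis of grouplike elements $g_i$, $i\in\ZZ$, set
$$p_i=(g_{i+1}-g_i)/\alpha_i,\qquad C=kg_0\oplus\bigoplus_{i\in\ZZ}kp_i.$$
Then $C$ contains all the $g_i$, and $\Delta(p_i)=g_i\otimes p_i+p_i\otimes g_{i+1}$. So $C$ is a free $k$-coalgebra. Through $a_i=a(g_i)$, its dual is the ring of sequences $(a_i)\in k^{\ZZ}$ such that $\alpha_i$ divides $a_{i+1}-a_i$ for all $i$. By Lemma \ref{bounded}, $\Rr$ consists of those with finite support.

Let $\delta_i$ be the characteristic function of $\{i\}$. The formulas
$$\varphi(g_i)=(-1)^it_0t_1\delta_i,\qquad\varphi(p_i)=(-1)^{i+1}\alpha_{i+1}(\delta_i+\delta_{i+1})$$
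define an injective morphism $C\rightarrow\Rr$, since the second follows from the first over $Q$. Let $a\in\Rr$ have support in $[m,n]$. Then $\alpha_n$ divides $a_n$. If $m<n$, we can therefore shorten the support by subtracting a multiple of $\varphi(p_{n-1})$. If $m=n$, then $\alpha_{n-1}$ also divides $a_n$, so $a\in k\varphi(g_n)$. Hence $C\cong\Rr$.

On the other hand, $C/(t_0,t_1)C$ is spanned by one grouplike element and infinitely many independent primitive elements. It is the injective envelope of a simple comodule on each side. Such envelopes are finite dimensional on one side for any one-sided co-Frobenius coalgebra over a field \cite{L}. So this fibre is neither left nor right co-Frobenius.
\end{example}

\section{Arbitrary base rings}

We now drop the hypothesis on $Q$. For a $k$-module $X$, the module $\Hom_k(C,X)$ is a $C^*$-bimodule by $(ha)(x)=h(a\cdot x)$ and $(ah)(x)=h(x\cdot a)$. Let $\Rr(X)$ and $\Ll(X)$ be its rational parts as a right and as a left module. A balanced form $b$ gives morphisms
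$$\varphi_X:C\otimes X\rightarrow\Rr(X),\qquad\psi_X:C\otimes X\rightarrow\Ll(X),$$
which send $x\otimes\xi$ to $\varphi(x)(-)\xi$ and $\psi(x)(-)\xi$. Every morphism of right $C^*$-modules $C\otimes X\rightarrow\Rr(X)$ which is natural in $X$ arises in this way, as one sees from the maps $k\rightarrow X$. The next theorem therefore says that the existence of a natural isomorphism $C\otimes-\cong\Rr(-)$ is a left-right symmetric condition. Its proof combines the field case with local units, which are used in a similar way in \cite{IV}. By Example \ref{fibre}, this condition is strictly stronger than $C\cong\Rr$, even over Noetherian rings.

\begin{theorem}\label{coeff}
Let $k$ be any commutative ring and $b$ a balanced form on $C$. The following are equivalent:
\begin{enumerate}
\item[(i)] $b$ induces a non-degenerate form on $C/\mm C$ for every maximal ideal $\mm$.
\item[(ii)] $\varphi_X$ is bijective for every $k$-module $X$.
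\item[(iii)] $\varphi_{k/\mm}$ is bijective for every maximal ideal $\mm$.
\item[(iv)] $\psi_X$ is bijective for every $k$-module $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
As (i) is symmetric, it suffices to treat (i), (ii) and (iii). Clearly (ii)$\Rightarrow$(iii).\\
(iii)$\Rightarrow$(i). Local dual bases show that $C^*$ separates the points of $C/\mm C$. Hence $\Rr(k/\mm)$ is the right rational dual of the $k/\mm$-coalgebra $C/\mm C$. Now apply Theorem \ref{sym} over $k/\mm$.\\
(i)$\Rightarrow$(ii). Let $V$ be $\varphi(C)$ or $\psi(C)$, and let $m$ be a rational element of a left module. The first paragraph of the proof of Lemma \ref{units}, with values in $k/\mm$, shows that $C^*m/Vm$ has no non-zero map to any $k/\mm$. This module is finitely generated, so it is zero, and $m\in Vm$. The same holds for right modules.

Given $h\in\Rr(X)$, we can thus write $h=h\psi(u)$ with $u\in C$. By (\ref{bal}), this equals $\psi_X(u_1\otimes h(u_2))$. So $\Rr(X)\subseteq\Ll(X)$. Given $h\in\Ll(X)$, we have in the same way $h=\varphi(u)h=\varphi_X(u_2\otimes h(u_1))$ for some $u$. Therefore $\varphi_X$ maps onto $\Rr(X)$. Finally, for $z\in C\otimes X$ choose $u$ with $z=\psi(u)\cdot z$. By (\ref{bal}), $z=u_2\otimes\varphi_X(z)(u_1)$, so $\varphi_X$ is injective.
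\end{proof}

We return to the single isomorphism $C\cong\Rr$.

\begin{proposition}\label{reduced}
Let $k$ be reduced, and let $b$ be a balanced form such that $\varphi:C\rightarrow\Rr$ is bijective. Then $b$ is non-degenerate. If $k$ is also self-injective, then $\psi:C\rightarrow\Ll$ is bijective.
\end{proposition}
\begin{proof}
We first prove the following claim: \emph{for $l\in\Ll$ and $0\neq z\in k$, there is $t\in k$ with $tz\neq0$ and $tl\in\Rr$.}

Put $W=C\cdot l$. Then $\varphi(W)=\varphi(C)l$ lies in $C^*l$, which is spanned by some number $n$ of elements. So for $w_0,\dots,w_n\in W$ and $y_0,\dots,y_n\in C$, the matrix $(b(w_j,y_i))$ factors through $k^n$. That is,
\begin{equation}\label{det}
\det(a_i(w_j))_{0\leq i,j\leq n}=0
\end{equation}
whenever all the $a_i$ lie in $\psi(C)$. As a function of a single $a_i$, this determinant is evaluation at an element of $C$. Since $\psi(C)$ separates points, we may replace the $a_i$ one at a time by arbitrary functionals. Hence (\ref{det}) holds for all $a_i\in C^*$.

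Let $r\leq n$ be maximal such that $z\delta\neq0$ for some $\delta=\det(a_i(w_j))_{1\leq i,j\leq r}$ with $a_i\in C^*$ and $w_j\in W$, where $\delta=1$ if $r=0$. Border this matrix by a column $w\in W$ and a row $a\in C^*$. The new determinant is $a(\delta w+\sum_j\delta_jw_j)$, with scalars $\delta_j$ independent of $a$, and $z$ kills it. Therefore $t=z\delta$ satisfies $tW\subseteq\sum_jkw_j$, and $tl\in\Rr$ by Lemma \ref{bounded}. Since $tz\delta=t^2\neq0$, we have $tz\neq0$. This proves the claim.

Let $0\neq x\in C$, and choose $l\in\psi(C)$ with $l(x)\neq0$. The claim, with $z=l(x)$, gives an element of $\Rr$ which does not vanish on $x$. So $\varphi(C)=\Rr$ separates points, and $\psi$ is injective.

Now let $k$ be self-injective, let $l\in\Ll$, and put $I=\{t\in k\mid tl\in\psi(C)\}$. Given $z\neq0$, choose $t$ as in the claim. The mirror image of Lemma \ref{units} gives $s$ with $stz\neq0$ and $stl\in tl\psi(C)\subseteq\psi(C)$. Hence $I$ is faithful. Define a linear map $h:I\rightarrow C$ by $\psi(h(t))=tl$. Choose a finite set $Y$ with $Y^\perp l=0$. As $\psi$ is injective, $h(I)\subseteq C_Y$, so $h(t)=\sum_ie_i^*(h(t))e_i$ for a local dual basis of $Y$. By self-injectivity there are $q_i\in k$ with $e_i^*(h(t))=tq_i$ for all $t\in I$. Then $I$ annihilates $\psi(\sum_iq_ie_i)-l$, and so $l\in\psi(C)$.
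\end{proof}

The counterexample in the next proof is built from the path coalgebra example which shows that one-sided co-Frobenius coalgebras exist (see \cite{L} and \cite[Example 3.3.7]{DNR}). That example lives on a half-line. We continue it to the whole line, but only with coefficients in an ideal.

\begin{theorem}\label{regular}
For a commutative von Neumann regular ring $k$, the following are equivalent:
\begin{enumerate}
\item[(i)] Every locally projective $k$-coalgebra $C$ with $C\cong Rat(C^*_{C^*})$ as right $C^*$-modules satisfies $C\cong Rat({}_{C^*}C^*)$ as left $C^*$-modules.
\item[(ii)] $k$ is self-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) follows from Proposition \ref{reduced}.\\
(i)$\Rightarrow$(ii). Suppose that $k$ is not self-injective. By Baer's criterion, some ideal $I$ has a linear map $I\rightarrow k$ which is not multiplication by an element of $k$. This map extends by zero to the faithful ideal $J=I\oplus{\rm Ann}(I)$. Hence $E=\Hom_k(J,k)$ contains $k$ properly. We write $tq$ for $q(t)$ when $t\in J$ and $q\in E$.

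Every finite subset of $J$ lies in $ke$ for some idempotent $e\in J$. It follows that $J$ is locally projective and that $E={\rm End}_k(J)$ is a $k$-algebra. We record two facts.
\begin{enumerate}
\item[(a)] For $q\in E$, the set $Jq$ is bounded in $J$ if and only if $q\in J$. Indeed, if $Jq\subseteq ke$ with $e\in J$ idempotent, then $q$ is multiplication by $q(e)\in J$. The converse is clear.
\item[(b)] The $k$-module $E$ is not cyclic. Indeed, if $E=kq$, then $1=tq$ and $q^2=t'q$ for some $t,t'\in k$. This gives $q=tq^2=t'$, so $E=k$.
\end{enumerate}

Let $D$ be the free $k$-module with basis $g_i,p_i$, $i\in\ZZ$. It is a coalgebra with
$$\Delta(g_i)=g_i\otimes g_i,\quad\Delta(p_i)=g_{i+1}\otimes p_i+p_i\otimes g_i,\quad\varepsilon(g_i)=1,\quad\varepsilon(p_i)=0.$$
Define $b(g_i,p_i)=b(p_i,g_{i+1})=1$, and let $b$ vanish on all other pairs of basis elements. Both sides of (\ref{bal}) equal $g_i$, $g_{i+1}$ and $p_i$ on the pairs $(g_i,p_i)$, $(p_i,g_{i+1})$ and $(p_i,p_i)$ respectively, and they vanish on all other pairs. So $b$ is balanced. Put $J_i=k$ for $i\geq0$ and $J_i=J$ for $i<0$, and let
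$$C=\bigoplus_{i\in\ZZ}(J_ig_i\oplus J_ip_i).$$
All $k$-modules are flat, $J_i^2=J_i$ and $J_i\subseteq J_{i+1}$. Hence $C$ is a locally projective subcoalgebra of $D$, and $b$ restricts to a balanced form on $C$.

An element $a\in C^*$ is a family of elements $u_i,v_i\in\Hom_k(J_i,k)$, where $a(tg_i)=tu_i$ and $a(tp_i)=tv_i$. For $t\in J_i$ we have
\begin{align*}
(tg_i)\cdot a&=tu_ig_i, & (tp_i)\cdot a&=tu_{i+1}p_i+tv_ig_i,\\
a\cdot(tg_i)&=tu_ig_i, & a\cdot(tp_i)&=tv_ig_{i+1}+tu_ip_i.
\end{align*}
By the first line, Lemma \ref{bounded} and (a), $a$ lies in $\Rr$ if and only if almost all $u_i$ and $v_i$ are zero and $u_{i+1},v_i\in J_i$ for every $i$. The only coordinate of $\varphi(tg_i)$ which can be non-zero is $v_i=t$, and the only such coordinate of $\varphi(tp_i)$ is $u_{i+1}=t$. Thus $\varphi:C\rightarrow\Rr$ is bijective.

For a left $C^*$-module $M$, let $M_0=\{m\in M\mid am=a(g_0)m\mbox{ for all }a\in C^*\}$. If $x\in C_0$, applying $\varepsilon$ gives $a(x)=\varepsilon(x)a(g_0)$ for all $a$. So $C_0=kg_0\cong k$. Every element of $(C^*)_0$ is rational, so $\Ll_0=(C^*)_0$. By (\ref{conv}), this consists of the $a$ with $a\cdot x=a(x)g_0$ for all $x\in C$. By the second line above, this says that all coordinates of $a$ other than $v_{-1}$ vanish, and there is no condition on $v_{-1}$. Hence $\Ll_0\cong E$. By (b), $C$ is not isomorphic to $\Ll$.
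\end{proof}

\begin{remark}
For a concrete case, let $k$ be the ring of eventually constant sequences in a field and $J$ the ideal of sequences with finite support, so that $E$ is the ring of all sequences. Then $C$ is projective and countably generated. Its direct sum with the coalgebra spanned by countably many new grouplike elements is a free $k$-module, and it is a counterexample for the same reasons.
\end{remark}

\begin{remark}
An isomorphism $C\cong Rat(C^*_{C^*})$ implies that $C$ embeds in $C^*$ on both sides if $Q$ is Noetherian (Theorem \ref{sym}) or if $k$ is reduced (Proposition \ref{reduced}). We have not been able to decide this for the remaining rings. We also do not have a description of all commutative rings over which Theorem \ref{sym} holds.
\end{remark}

\end{document}
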